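\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PD}{\mathcal{P}}

\title{Bohr sets in sumsets: short proofs for compact abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le and L\^e showed that certain threefold sumsets in a compact abelian group contain Bohr sets whose rank and radius are bounded uniformly. The summands are the images, under commuting endomorphisms, of a set of positive measure or of one cell of a finite partition. We give short, self-contained proofs of both theorems. The Hales--Jewett theorem is replaced by the choice of a maximal set of colors, and the regularity lemma by an induction in which sets are joined with their own translates. Neither argument needs the endomorphisms to commute, which answers a question of Le and L\^e.
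\end{abstract}

\maketitle

\section{Introduction and statements of results}

Given finitely many characters $\Lambda$ of an abelian topological group $G$ and a number $\eta>0$, the \emph{Bohr set} of \emph{rank} $|\Lambda|$ and \emph{radius} $\eta$ that they define is
\[
B(\Lambda;\eta)=\{x\in G: |\gamma(x)-1|<\eta \text{ for every } \gamma\in\Lambda\}.
\]
When $|\Lambda|\le k$ we call it a \emph{Bohr-$(k,\eta)$ set}.

Bogolyubov \cite{bogo} found a Bohr set in $A+A-A-A$ for every $A\subseteq\Z$ of positive upper Banach density. Bergelson and Ruzsa \cite{br} found one in $s_1A+s_2A+s_3A$ whenever $s_1,s_2,s_3$ are nonzero integers with sum zero; here $sA=\{sa:a\in A\}$. In both results the rank and radius depend on $A$ only through its density. Le and L\^e \cite{ll} extended the second result to endomorphisms of compact abelian groups and proved a companion for partitions. Our purpose is to give simpler proofs of their theorems.

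\subsection{Results in compact groups}
In the next two statements, $G$ is a compact abelian group, $\mu$ is its Haar probability measure, and the $\phi_i$ are continuous endomorphisms of $G$ with $[G:\phi_i(G)]\le m$.

\begin{theorem}\label{th:partition}
Every measurable partition $G=A_1\cup\dots\cup A_r$ has a cell $A_j$ for which
\[
\phi_1(A_j)-\phi_1(A_j)+\phi_2(A_j)
\]
contains a Bohr-$(16c^{-2},c/2)$ set, where $c=m^{-1}(rm^2)^{-4^r}$.
\end{theorem}

\begin{theorem}\label{th:density}
Suppose that $\phi_1+\phi_2+\phi_3=0$. If $A\subseteq G$ is measurable and $\mu(A)\ge\delta>0$, then
\[
\phi_1(A)+\phi_2(A)+\phi_3(A)
\]
contains a Bohr-$(16c^{-2},c/2)$ set, where $c>0$ depends only on $\delta$ and $m$.
\end{theorem}

\begin{remark}\
\begin{itemize}
\item With the added hypothesis that the $\phi_i$ commute, these are Theorems 1.5 and 1.6 of \cite{ll}. Question 6.2 of that paper asks whether the hypothesis can be dropped, so the answer is yes in both cases.
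\item The bounds in Theorem \ref{th:partition} are doubly exponential in $r$, whereas those of \cite{ll} come from iterated Hales--Jewett numbers. The bounds in Theorem \ref{th:density} remain of tower type.
\item Griesmer, Le and L\^e \cite{gll} transferred the commuting case to countable discrete groups. For partitions of discrete groups, Bienvenu, Griesmer, Le and L\^e \cite[Section 1.5]{bgll} removed commutativity by using F{\o}lner's theorem on difference sets. Their statement does not bound the rank or the radius.
\end{itemize}
\end{remark}

\subsection{Partition results in $\Z$}
The argument for Theorem \ref{th:partition} also applies to the integers.

\begin{theorem}\label{th:integers}
Let $\Z=A_1\cup\dots\cup A_r$.
\begin{enumerate}
\item[(a)] For each $n\ge1$ there is a $j$ such that each of the sets $sA_j-sA_j+tA_j$ with $0<|s|,|t|\le n$ contains a Bohr-$(k,\eta)$ set. Here $k$ and $\eta$ depend only on $r$ and $n$.
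\item[(b)] There is a $j$ such that $sA_j-sA_j+tA_j$ contains a Bohr set for all nonzero integers $s,t$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.4]{ll}. Part (b) was proved there for $s=1$, and in general it is due to L\^e and Wathodkar; see \cite[Section 1.5]{bgll}.

\subsection{Counting linear patterns}
By Bogolyubov's argument, $X+Y+Z$ contains a Bohr set of controlled rank and radius as soon as $x+y+z=0$ has many solutions in $X\times Y\times Z$. The difficulty is to count these solutions. Le and L\^e parametrize solutions, which is where commutativity enters. They count the resulting patterns with the multidimensional Hales--Jewett theorem in one case and with a Fourier-analytic regularity lemma in the other. We count the solutions directly. We therefore do not need, and do not recover, their results on popular differences and on Brauer configurations \cite[Theorems 1.9 and 1.11]{ll}.

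For partitions, a correlation inequality shows that any family of large sets has many common differences. Some color occupies a good share of these differences, so it is itself large and can be added to the family. For a maximal family the color is already present, and this gives monochromatic solutions. The idea of using recurrence for all the large cells at once appears in Bergelson's density version of Schur's theorem \cite{berg}. For integer coefficients, much better counts are known by harder methods; see Sanders \cite{sanders} and the references there.

For sets of positive measure, we replace $X$ and $Y$ by $X\cup(X+u)$ and $Y\cup(Y-u)$, where $u$ is an almost period of $1_X*1_Y*1_Z$. If there were few solutions before, there are few afterwards. Either some $u$ makes the sets noticeably larger, and we use induction, or none does, and then each $u$ turns many of the trivial solutions $(\phi_1(a),\phi_2(a),\phi_3(a))$ into new ones. The closest earlier argument that we know is Croot and Sisask's proof of Roth's theorem \cite{cs}, and the idea of adjoining translates by an almost period comes from there. They enlarge a progression-free set $S$ to $S\cup(S-u)\cup(S-2u)$ and finish by Varnavides' averaging over subprogressions. The dichotomy above takes the place of that averaging and works in any compact abelian group. In finite groups, the count that we obtain also follows from Green's arithmetic removal lemma \cite{green}, which we do not use.

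\medskip
\noindent\textbf{Outline of the paper.}
Section \ref{sec:prelim} proves three standard lemmas. Theorems \ref{th:partition} and \ref{th:density} are proved in Sections \ref{sec:partition} and \ref{sec:density}, which are independent of each other. Section \ref{sec:integers} treats the integers, and Section \ref{sec:open} poses a question about bounds.

\section{Preliminaries}\label{sec:prelim}

We assume only the basic properties of Haar measure and Fourier series. Versions of the lemmas below also occur in \cite[Section 2]{ll}.

\subsection{Notation}
The group $G$ is compact, Hausdorff and abelian. Integrals are taken with respect to $\mu$, and over $G$ unless another domain is shown. We write $\widehat f(\gamma)=\int f\overline\gamma$ and $f*g(x)=\int f(y)g(x-y)\,dy$. The convolution of two bounded measurable functions is continuous and is everywhere equal to its absolutely convergent Fourier series. For measurable $X,Y,Z\subseteq G$, put
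\[
T(X,Y,Z)=1_X*1_Y*1_Z(0)=\int_Z 1_X*1_Y(-z)\,dz.
\]

Each measurable set contains a $\sigma$-compact set of the same measure, and passing to such a subset can only shrink a sumset. We may therefore take $A$ and the $A_i$ in Theorems \ref{th:partition} and \ref{th:density} to be $\sigma$-compact, with the $A_i$ covering $G$ up to a null set. Their images under continuous endomorphisms are then $\sigma$-compact, and hence measurable.

\subsection{Bohr sets}
For $0<\epsilon\le1$ let $\nu(\epsilon)=(\epsilon/8)^{4/\epsilon^2}$, and note that $\nu(\epsilon)\le\epsilon$. The first lemma is Bogolyubov's argument.

\begin{lemma}\label{lem:bohr}
Let $X,Y,Z\subseteq G$ be measurable, $F=1_X*1_Y*1_Z$ and $0<\epsilon\le1$. There is a Bohr-$(4\epsilon^{-2},\epsilon)$ set $B$ with $\mu(B)\ge\nu(\epsilon)$ such that
\[
|F(u)-F(0)|\le\epsilon\qquad\text{for all }u\in B.
\]
In particular, if $T(X,Y,Z)\ge c>0$, then $X+Y+Z$ contains a Bohr-$(16c^{-2},c/2)$ set.
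\end{lemma}

\begin{proof}
Let $\Lambda=\{\gamma:|\widehat{1_Z}(\gamma)|\ge\epsilon/2\}$ and $B=B(\Lambda;\epsilon)$. Parseval's identity gives $|\Lambda|\le4\epsilon^{-2}$. If $u\in B$, then $|\widehat{1_Z}(\gamma)|\,|\gamma(u)-1|\le\epsilon$ both for $\gamma\in\Lambda$ and for $\gamma\notin\Lambda$. By Cauchy--Schwarz and Parseval,
\[
|F(u)-F(0)|\le\epsilon\sum_\gamma|\widehat{1_X}(\gamma)|\,|\widehat{1_Y}(\gamma)|\le\epsilon.
\]

Cut the unit circle into at most $8/\epsilon$ half-open arcs of length at most $\epsilon$, and classify each $x\in G$ by the arcs containing the values $\gamma(x)$, $\gamma\in\Lambda$. Some class $C$ has measure at least $(\epsilon/8)^{|\Lambda|}\ge\nu(\epsilon)$, and $C-x\subseteq B$ for any $x\in C$. Hence $\mu(B)\ge\nu(\epsilon)$.

For the last assertion take $\epsilon=c/2$. Then $F>0$ on $B$, while $F$ vanishes outside $X+Y+Z$.
\end{proof}

\subsection{Positive definite functions}
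Let $\PD$ be the set of functions $G\to[0,1]$ of the form $\sum_\gamma a_\gamma\gamma$ with $a_\gamma\ge0$ and $\sum_\gamma a_\gamma<\infty$. For measurable $X\subseteq G$, define the even function
\[
h_X(x)=1_X*1_{-X}(x)=\mu\bigl(X\cap(X+x)\bigr).
\]

\begin{lemma}\label{lem:positive}\
\begin{enumerate}
\item[(a)] If $\phi$ is a continuous endomorphism of $G$, then $h_X\circ\phi\in\PD$ and $\int h_X\circ\phi\ge\mu(X)^2$.
\item[(b)] If $f,g\in\PD$, then $fg\in\PD$ and $\int fg\ge\int f\int g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every character has integral $0$ or $1$, so discarding terms from a series with nonnegative coefficients cannot increase its integral. For (a), write $h_X\circ\phi=\sum_\gamma|\widehat{1_X}(\gamma)|^2\,\gamma\circ\phi$ and keep the term with $\gamma$ trivial. For (b), multiply the two series and keep the product of their constant terms.
\end{proof}

\subsection{Homomorphisms}
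The finite index hypothesis is used only through the next inequality.

\begin{lemma}\label{lem:index}
Let $\phi$ be a continuous endomorphism with $[G:\phi(G)]\le m$. For every $\sigma$-compact $A\subseteq G$ and every Borel function $f\ge0$,
\[
\int_A f\circ\phi\le m\int_{\phi(A)}f.
\]
In particular, $\mu(A)\le m\,\mu(\phi(A))$.
\end{lemma}

\begin{proof}
The subgroup $H=\phi(G)$ is compact. Both $\phi_*\mu$ and $[G:H]\,\mu|_H$ are Haar probability measures on $H$, so they are equal, and thus $\phi_*\mu\le m\mu$. Integrate $f1_{\phi(A)}$ against the two sides and use $1_A\le1_{\phi(A)}\circ\phi$.
\end{proof}

\section{Bohr sets and partitions}\label{sec:partition}

\subsection{Monochromatic solutions}
In the following proposition, $g_i$ should be thought of as counting differences in color $i$. The cutoff $g_0$ is needed only in Section \ref{sec:integers}.

\begin{proposition}\label{prop:colors}
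Let $0<\beta\le1$ and $d\ge1$. Let $A_1,\dots,A_r\subseteq G$ be measurable, and let $g_0,g_1,\dots,g_r\in\PD$ satisfy
\[
\int g_0\ge\beta,\qquad \int g_i\ge\beta\,\mu(A_i)^d\quad(1\le i\le r).
\]
If $g_0$ vanishes almost everywhere outside $A_1\cup\dots\cup A_r$, then for some $j\in\{1,\dots,r\}$,
\[
\int_{A_j}g_j\ge(\beta/r)^{(d+2)^r}.
\]
\end{proposition}

\begin{proof}
Put $\tau_n=(\beta/r)^{(d+2)^n}$, and for $I\subseteq\{1,\dots,r\}$ put $g_I=g_0\prod_{i\in I}g_i$. The inequality
\[
\int g_I\ge r\,\tau_{|I|}
\]
holds for $I=\varnothing$. Choose a maximal $I$ for which it holds, and write $\tau=\tau_{|I|}$, so that $\tau\le\beta$.

By the pigeonhole principle, $\int_{A_j}g_I\ge\tau$ for some $j$. As $g_I\le1$, this gives $\mu(A_j)\ge\tau$. Hence, by Lemma \ref{lem:positive}(b),
\[
\int g_Ig_j\ge r\tau\cdot\beta\tau^d\ge r\tau^{d+2}=r\,\tau_{|I|+1}.
\]
Maximality now forces $j\in I$. Therefore $g_j\ge g_I$, and $\int_{A_j}g_j\ge\tau\ge\tau_r$.
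\end{proof}

\subsection{Proof of Theorem \ref{th:partition}}
Let $X_i=\phi_1(A_i)$ and $g_i=h_{X_i}\circ\phi_2$. By Lemmas \ref{lem:positive}(a) and \ref{lem:index}, we have $g_i\in\PD$ and $\int g_i\ge\mu(X_i)^2\ge m^{-2}\mu(A_i)^2$. Let $j$ be given by Proposition \ref{prop:colors} with $g_0=1$, $\beta=m^{-2}$ and $d=2$. Using Lemma \ref{lem:index} for $\phi_2$, we obtain
\[
T\bigl(X_j,-X_j,\phi_2(A_j)\bigr)=\int_{\phi_2(A_j)}h_{X_j}\ge\frac1m\int_{A_j}g_j\ge\frac1m(rm^2)^{-4^r}.
\]
Lemma \ref{lem:bohr} supplies the required Bohr set. \qed

\section{Bohr sets and sets of positive measure}\label{sec:density}

Let $\phi_1,\phi_2,\phi_3$ and $A$ be as in Theorem \ref{th:density}, with $A$ $\sigma$-compact. Put $Z=\phi_3(A)$, and define
\[
\theta=\frac{\delta}{2m},\qquad c_0=1,\qquad c_{n+1}=\theta\,\nu(c_n/6).
\]
Each $c_n$ depends only on $n$, $\delta$ and $m$, and $0<c_{n+1}\le c_n/6$.

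\subsection{Adjoining translates}
We bound the number of solutions for all supersets of $\phi_1(A)$ and $\phi_2(A)$, starting with the largest.

\begin{proposition}\label{prop:translates}
Let $n\ge0$. If $X\supseteq\phi_1(A)$ and $Y\supseteq\phi_2(A)$ are $\sigma$-compact and $\mu(X)+\mu(Y)>2-n\theta$, then $T(X,Y,Z)\ge c_n$.
\end{proposition}

\begin{proof}
For $n=0$ there are no such $X$ and $Y$. Assume the statement for $n$, and let $X,Y$ satisfy the hypotheses for $n+1$. Let $F=1_X*1_Y*1_Z$ and $\epsilon=c_n/6$, and take $B$ from Lemma \ref{lem:bohr}. We must show that $F(0)\ge c_{n+1}$. Write
\[
\Delta(u)=\mu\bigl((X+u)\setminus X\bigr)+\mu\bigl((Y-u)\setminus Y\bigr).
\]

\smallskip
\noindent\textbf{Case 1:} \emph{$\Delta(u)\ge\theta$ for some $u\in B$.}
The sets $X'=X\cup(X+u)$ and $Y'=Y\cup(Y-u)$ satisfy $\mu(X')+\mu(Y')>2-n\theta$, so the induction hypothesis applies to them. Since $1_{X'}\le1_X+1_{X+u}$, $1_{Y'}\le1_Y+1_{Y-u}$ and $B=-B$,
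\[
6\epsilon=c_n\le T(X',Y',Z)\le2F(0)+F(u)+F(-u)\le4F(0)+2\epsilon.
\]
Thus $F(0)\ge\epsilon\ge c_{n+1}$.

\smallskip
\noindent\textbf{Case 2:} \emph{$\Delta(u)<\theta$ for all $u\in B$.}
For $u\in G$ let
\[
A_u=\{a\in A:\ \phi_1(a)+u\in X\ \text{ and }\ \phi_2(a)-u\in Y\}.
\]
Lemma \ref{lem:index} and the inclusion $\phi_1(A)\subseteq X$ give
\[
\mu\{a\in A:\phi_1(a)+u\notin X\}\le m\,\mu\{x\in X:x+u\notin X\}=m\,\mu\bigl((X+u)\setminus X\bigr).
\]
The same holds with $\phi_2,Y,-u$ in place of $\phi_1,X,u$. Hence $\mu(A_u)\ge\delta-m\Delta(u)\ge\delta/2$ for every $u\in B$.

Now apply Lemma \ref{lem:index} to $\phi_3$, and recall that $-\phi_3=\phi_1+\phi_2$:
\begin{align*}
mF(0)=m\int_Z1_X*1_Y(-z)\,dz&\ge\int_A1_X*1_Y\bigl(\phi_1(a)+\phi_2(a)\bigr)\,da\\
&=\int_A\int_G1_X\bigl(\phi_1(a)+u\bigr)\,1_Y\bigl(\phi_2(a)-u\bigr)\,du\,da\\
&=\int_G\mu(A_u)\,du\ \ge\ \frac\delta2\,\mu(B).
\end{align*}
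(Fubini's theorem applies because $\{(a,u):a\in A_u\}$ is $\sigma$-compact.) Thus $F(0)\ge\theta\,\nu(\epsilon)=c_{n+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:density}}
Take $X=\phi_1(A)$, $Y=\phi_2(A)$ and $n=\lfloor4m/\delta\rfloor+1$. Then $2-n\theta<0$, so Proposition \ref{prop:translates} gives $T(X,Y,Z)\ge c_n$. By Lemma \ref{lem:bohr}, the theorem holds with $c=c_n$. \qed

\section{Bohr sets in sumsets in the integers}\label{sec:integers}

As in \cite{br} and \cite[Section 5]{ll}, we work in a cyclic group large enough to prevent wraparound and then pass to a limit.

\begin{proof}[Proof of Theorem \ref{th:integers}]
(a) Throughout, $s$ and $t$ range over the nonzero integers in $[-n,n]$. Let $p>4n$ be prime, $G=\Z/p\Z$ and $N=\lfloor p/(4n)\rfloor$, so that $4nN<p$. Let $A_i'$ and $E$ be the images in $G$ of $A_i\cap[-N,N]$ and $\{0,\dots,N\}$. Put
\[
g_0=h_E,\qquad g_i(z)=\prod_{s,t}h_{sA_i'}(tz)\quad(1\le i\le r).
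\]
The function $g_0$ vanishes outside $E-E=\bigcup_iA_i'$. Multiplication by $s$ or $t$ permutes $G$, so Lemma \ref{lem:positive} gives $\int g_0\ge(4n)^{-2}$ and $\int g_i\ge\mu(A_i')^{8n^2}$. By Proposition \ref{prop:colors}, there are $c=c(r,n)>0$ and $j=j(p)$ such that, for all $s,t$,
\[
T(sA_j',-sA_j',tA_j')=\int_{A_j'}h_{sA_j'}(tz)\,dz\ge\int_{A_j'}g_j\ge c.
\]

Let $k=\lfloor16c^{-2}\rfloor$. Lemma \ref{lem:bohr} provides $\alpha=\alpha(p,s,t)\in(\R/\Z)^k$, padded with zeros if necessary, such that every integer $w$ with
\begin{equation}\label{eq:limit}
\max_{1\le l\le k}|e^{2\pi i\alpha_lw}-1|<c/2
\end{equation}
is congruent modulo $p$ to $sa-sa'+ta''$ for some $a,a',a''\in A_j\cap[-N,N]$. If also $|w|\le N$, these two integers differ by at most $4nN<p$, so they are equal.

Let $p\to\infty$ along a sequence on which $j$ is constant and each $\alpha(p,s,t)$ converges, say to $\alpha(s,t)$. An integer $w$ that satisfies \eqref{eq:limit} for $\alpha(s,t)$ also satisfies it for $\alpha(p,s,t)$, and has $|w|\le N$, once $p$ is large. It therefore lies in $sA_j-sA_j+tA_j$. This proves (a) with $\eta=c/2$.

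(b) Choose a $j$ that works in (a) for infinitely many $n$.
\end{proof}

\section{Open questions}\label{sec:open}

Each step of the induction in Proposition \ref{prop:translates} costs an exponential, so our bound for $1/c$ in Theorem \ref{th:density} is a tower of height $O(m/\delta)$.

\begin{question}
In Theorem \ref{th:density}, can the rank and the reciprocal of the radius be bounded by a fixed number of iterated exponentials in $m/\delta$?
\end{question}

\end{document}
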